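\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BWMC}{\textup{\textsc{BWMC}}}
\newcommand{\BSAT}{\textup{\textsc{BSAT}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1.}\quad}

\title{Weighted Model Counting with Twin-Width,\\ without Contraction Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ganian et al.\ (SAT 2022) studied Bounded-ones Weighted Model Counting (BWMC), the problem of summing the weights of those models of a CNF formula that set at most $k$ variables to true. They solved it in time $d^{\Oh(kd^2)}n^4$, provided that the formula comes with a signed contraction sequence of width $d$. No efficient way of finding such a sequence is known.

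We give a deterministic algorithm that receives no sequence and solves BWMC in time $2^{\Oh(k(d+\log k))}n^{\Oh(1)}$ on formulas of signed twin-width $d$. If a sequence is available, we obtain time $2^{\Oh(kd)}n^2$. The term $kd$ in the exponent is optimal under the Exponential Time Hypothesis. Our method also shows that BWMC is fixed-parameter tractable in $k$ on every monadically dependent class of formulas.
\end{abstract}

\section{Introduction}

Weighted model counting is a basic task in probabilistic reasoning, and much of what is known about its tractability rests on the structure of the incidence graph of the formula. In \emph{Bounded-ones Weighted Model Counting} (\BWMC), the sum is restricted to models with at most $k$ true variables. Its decision version \BSAT{} asks whether such a model exists, and already contains \textsc{Hitting Set} and \textsc{Dominating Set}.

Ganian, Pokr\'yvka, Schidler, Simonov and Szeider~\cite{source} adapted the twin-width of Bonnet et al.~\cite{tww1} to formulas. Their main theorem solves \BWMC{} in time $d^{\Oh(kd^2)}n^4$, where $n$ is the number of variables and clauses and $d$ is the width of a signed contraction sequence \emph{supplied with the input}. A sequence is also required by the $2^{\Oh_d(k)}n$ algorithm for \textsc{Dominating Set}~\cite{tww3} and by the $(kd)^{\Oh(kd)}n$ algorithm for \textsc{Partial Dominating Set}~\cite{bmr}. This is a serious restriction, because it remains open whether twin-width can be efficiently approximated within any function of the optimum.

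Very recently, Dreier, M\"ahlmann and Toru\'nczyk~\cite{dmt}, building on~\cite{nc,abmw,mw}, proved that first-order model checking takes time $\Oh_{\mathcal C,\varphi,\varepsilon}(n^{3+\varepsilon})$ on every monadically dependent class $\mathcal C$. These classes include all nowhere dense classes and all classes of bounded twin-width or merge-width. It follows that the decision problem \BSAT{} needs no contraction sequence. Their theorem does not address counting, and it leaves the dependence on $k$ and $d$ unspecified.

\head{Contributions}
Our main result removes the sequence from the counting algorithm, and at the same time reduces the dependence on $d$ to a single exponential with linear exponent. Throughout, $d\ge1$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given only a weighted formula and the bound $k$, solves \BWMC{} in time $2^{\Oh(k(d+\log k))}\,n^{\Oh(1)}$ whenever the formula has signed twin-width at most $d$.
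\end{theorem}

The counting procedure behind Theorem~\ref{thm:main} is not tied to twin-width. It reaches all the classes on which~\cite{dmt} solves the decision problem.

\begin{theorem}\label{thm:md}
On every monadically dependent class of formulas, \BWMC{} can be solved in time $f(k)\,n^{\Oh(1)}$. The function $f$ depends on the class; the algorithm and the exponent do not.
\end{theorem}

As in~\cite{dmt}, the function $f$ need not be computable. In the original setting of~\cite{source}, we can avoid the factor $k^{\Oh(k)}$ of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:seq}
Given a signed contraction sequence of width $d$, \BWMC{} can be solved in time $2^{\Oh(kd)}n^2$.
\end{theorem}

Finally, the Exponential Time Hypothesis (ETH) rules out time $f(k)\,2^{o(kd)}n^{\Oh(1)}$, even for \BSAT{} with a sequence given (Proposition~\ref{prop:eth}). So the exponent of Theorem~\ref{thm:seq} is optimal up to a constant factor, and that of Theorem~\ref{thm:main} exceeds it only by the term $k\log k$. Table~\ref{tab} compares the results.

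\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
& \textbf{Previously} & \textbf{Here (counting)}\\
\midrule
Width $d$, sequence given & $d^{\Oh(kd^2)}n^4$~\cite{source} & $2^{\Oh(kd)}n^2$\\
Width $d$, no sequence & decision is FPT~\cite{dmt} & $2^{\Oh(k(d+\log k))}n^{\Oh(1)}$\\
Monadically dependent class & decision is FPT~\cite{dmt} & $f(k)\,n^{\Oh(1)}$\\
\bottomrule
\end{tabular}
\caption{Earlier and new running times.}\label{tab}
\end{table}

The proof of Theorem~\ref{thm:main} has three steps. First, we arrange the clauses in a forest of logarithmic depth in which each variable affects few nodes. Logarithmically many nested partitions into neighborhood classes are also the backbone of~\cite{abmw}, and the property we ask of them is a form of low crossing number~\cite{cw,nc}. Our construction uses an entropy argument that keeps all losses polynomial in $2^d$, $k$ and $\log n$.

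Second, we eliminate the nodes greedily so that small connected subgraphs have few possible boundaries. The unknown contraction sequence is used only to prove that the greedy procedure never gets stuck. As in the work on twin-width and generalized coloring numbers~\cite{col}, we inspect the sequence when a part first becomes large. Bounding each of $k$ boundary vertices separately would put $k^2$ in the exponent, so we count whole boundaries.

Third, we run a dynamic program whose tables may have $n^{\Omega(k)}$ entries, and we store them through an invertible transformation that makes them sparse. One ingredient is the classical fact that the logarithm of a partition function only sees connected configurations; see~\cite{pr} for an algorithmic use of it.

\section{Preliminaries}

We write $[r]=\{1,\dots,r\}$. Logarithms are to base two.

\head{Weighted Model Counting}
A formula $F$ is a set of clauses over a set $X$ of variables, and $n=|F|+|X|$. No clause contains both $x$ and $\overline x$, and a variable may occur in no clause. We identify an assignment with its set $S$ of true variables. Given real weights $w$ on the literals, \BWMC{} asks for the sum of $\prod_{x\in S}w(x)\prod_{x\notin S}w(\overline x)$ over all models $S$ with $|S|\le k$. Arithmetic on weights has unit cost.

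We normalize the instance as follows. A variable with $w(\overline x)=0$ is true in every assignment of nonzero weight, so we set it to true, simplify $F$, factor out $w(x)$ and decrease $k$. We then factor out $\prod_x w(\overline x)$, put $\omega(x)=w(x)/w(\overline x)$, and treat each cardinality separately. It thus suffices to compute
\begin{equation}\label{eq:goal}
\sum_{S\text{ a model},\ |S|=k}\ \prod_{x\in S}\omega(x).
\end{equation}
Let $\nu(C)$ be the number of negative literals of a clause $C$. Clauses with $\nu(C)>k$ are satisfied by every such $S$, and we delete them. All these steps only delete vertices of the incidence graph. Discarding trivial cases, we assume that $F\neq\emptyset$ and $1\le k\le|X|$, and we put $L=\lceil\log n\rceil$.

Let the \emph{value} $A(C,x)$ be $k+1$ if $x\in C$, be $1$ if $\overline x\in C$, and be $0$ otherwise. Then
\begin{equation}\label{eq:fals}
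S\text{ falsifies }C\quad\Longleftrightarrow\quad \sum_{x\in S}A(C,x)=\nu(C).
\end{equation}

\head{Signed Twin-Width}
Consider a partition of $F$ into \emph{clause parts} and of $X$ into \emph{variable parts}. Its \emph{trigraph} has the parts as vertices. A clause part $P$ and a variable part $P'$ are joined by a \emph{red} edge if $A$ is not constant on $P\times P'$. They are joined by a positive or a negative \emph{black} edge if $A$ is constantly $k+1$ or constantly $1$ there. Distances between parts always refer to red edges.

A \emph{bipartite $d$-sequence} is a sequence $G_n,\dots,G_2$ of such trigraphs, all of red degree at most $d$, that starts with singletons and merges two parts of the same kind in each step. The \emph{signed twin-width} of $F$ is the least $d$ for which one exists. It does not increase when variables or clauses are deleted. A signed contraction sequence of width $d$ that may also merge variables with clauses can be converted in linear time into a bipartite $(d+2)$-sequence~\cite[Section~3]{source}.

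\head{Neighborhood Complexity}
Throughout, $c$ denotes the least positive integer such that the rows of $A$ have at most $c|K|$ distinct restrictions to any nonempty set $K$ of columns, and the same holds with rows and columns exchanged. The next lemma is the signed analogue of a known bound~\cite{bflp}.

\begin{lemma}\label{lem:c}
If $F$ has signed twin-width at most $d$, then $c\le d3^d$.
\end{lemma}
\begin{proof}
By symmetry, let $K\subseteq X$. Follow a $d$-sequence, and call a clause \emph{uniform} while it is constant on $P\cap K$ for every variable part $P$. Initially all clauses are uniform, and at the end the uniform clauses have at most three restrictions to $K$. A clause can stop being uniform only at one of the $|K|-1$ steps that merge two parts meeting $K$. It then lies in one of the at most $d$ red neighbors $P'$ of the new part. Its restriction to $K$ is determined by $P'$ and by one value for each red neighbor that $P'$ had before the step. So there are at most $3+d3^d(|K|-1)\le d3^d|K|$ restrictions.
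\end{proof}

\section{The Clause Forest of a Formula}\label{sec:forest}

Sets $K_0\subseteq\dots\subseteq K_L=X$ define a forest. A \emph{node} on level $i$ is an equivalence class of clauses, where two clauses are equivalent if they have the same $\nu$ and the same values on $K_i$. Nodes on different levels are regarded as distinct. The parent $p(u)$ of a node $u$ on level $i\geq1$ is the node on level $i-1$ that contains it, and $\nu(u)$ is the common value of $\nu$ on $u$. The leaves are the single clauses, and if $K_0=\emptyset$ there are at most $k+1$ roots. Each node counts as its own ancestor and descendant. A node is \emph{mixed} for $x$ if $A(\cdot,x)$ is not constant on it.

\begin{lemma}\label{lem:forest}
In polynomial time one can compute such a forest with $K_0=\emptyset$, a positive integer $\delta=\Oh(ckL^3)$, and for each variable $x$ a set $M(x)$ of at most $\delta$ nodes, with the following properties. The set $M(x)$ contains all nodes that are mixed for $x$. For every node $v$, the variable $x$ has a single value on the union of the children of $v$ that are not in $M(x)$.
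\end{lemma}
\begin{proof}
Consider the following process with an integer parameter $\theta\geq1$. Start with $K_L=X$ and $K_i=\emptyset$ for $i<L$. Maintain sets $R_i$ that contain exactly one clause from each node on level $i$. For a variable $x$ and a node $v$ on level $i<L$, split $v\cap R_{i+1}$ into three groups by the value of $x$, and call the clauses outside one largest group \emph{dissenters}. While some $x$ has more than $\theta$ dissenters in total on some level $i$, perform a \emph{step on level $i$}: add $x$ to $K_i,\dots,K_{L-1}$, and then add clauses to the sets $R_j$ so that all new nodes are represented. Such an $x$ was not in $K_i$, so the process takes polynomial time.

We claim that $K_0$ stays empty if $\theta=4(k+1)cL$. Let $s_i$ count the steps on level $i$, and let
\[
\Phi_i=\sum_{v\text{ on level }i}\log\bigl(|v\cap R_{i+1}|!\bigr)\ \ge 0 .
\]
Adding a clause to $R_{i+1}$ increases $\Phi_i$ by at most $L$. Splitting a set into groups of sizes $r_1\ge r_2\ge r_3$ decreases $\Phi_i$ by
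\[
\log\left(\binom{r_1+r_2}{r_2}\binom{r_1+r_2+r_3}{r_3}\right)\ \ge\ r_2+r_3 .
\]
Hence $\Phi_i+\theta s_i\le L|R_{i+1}|$ at all times. Suppose that $|K_j|\le2^j$ for all $j$ before a step on level $i$, as is true initially. Then $|R_{i+1}|\le(k+1)c2^{i+1}$. Applying the inequality after the split, but before clauses are added, gives $s_i\le2^{i-1}$. In particular $s_0=0$, and $|K_j|\le s_1+\dots+s_j\le2^j$ still holds for all $j<L$. The claim follows by induction.

Run the process for $\theta=1,2,\dots$ and keep the first outcome with $K_0=\emptyset$. Call a child of $v$ \emph{deviant} for $x$ if its representative is a dissenter in $v$. Let $M(x)$ consist of all ancestors of deviant nodes, so that $|M(x)|\le\delta:=\theta L(L+1)$. A mixed node has a mixed descendant with no mixed child. The children of this descendant do not all have the same value, so one of them is deviant. Thus $M(x)$ contains all mixed nodes. Finally, a child of $v$ outside $M(x)$ is neither mixed nor deviant, so all its clauses have the value of the chosen largest group.
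\end{proof}

Fix this forest. We extend $A$ to the nodes. Call a node $v$ \emph{wide} if it has more than $2kL\delta$ children. For wide $v$, let $a(v,x)$ be the value of $x$ on the children of $v$ outside $M(x)$. For any other $v$, choose a clause $C\in v$ and let $a(v,\cdot)=A(C,\cdot)$.

\begin{definition}
A variable $x$ \emph{touches} a non-root node $u$ if $A(C,x)\ne a(p(u),x)$ for some $C\in u$. The bipartite graph $\Gamma$ on the variables and the non-root nodes joins each variable to the nodes it touches.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $b=\delta+2kL\delta^2$. The following hold.
\begin{description}
\item[F1] For every node $v$ and every set $S$ of at most $kL$ variables, some clause of $v$ agrees with $a(v,\cdot)$ on $S$.
\item[F2] Every node $v$ contains a set of at most $2\delta+1$ clauses such that, for all $x$, $a(v,x)$ is the majority value of $x$ on this set.
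\item[F3] If $x$ touches $u$, then $p(u)$ is mixed for $x$, and $x$ touches all non-root ancestors of $u$. If $x$ does not touch a non-root node $u$, then $a(u,x)=a(p(u),x)$.
\item[F4] Every variable touches at most $b$ nodes.
\end{description}
\end{lemma}
\begin{proof}
F1 and F2 are trivial unless $v$ is wide. In that case take, for F1, a clause from a child outside $\bigcup_{x\in S}M(x)$, and for F2, one clause from each of $2\delta+1$ children. By F1, the value $a(v,x)$ is always attained on $v$. This gives F3, since a non-root node that is mixed for $x$ is touched by $x$. For F4, a touched node either has a wide parent and lies in $M(x)$, or is one of the at most $2kL\delta$ children of a mixed node that is not wide.
\end{proof}

\head{The Forest and Contraction Sequences}
The forest was built without reference to a contraction sequence. Nevertheless, $\Gamma$ is almost local in every trigraph of small red degree. Fix a trigraph of red degree at most $d$. The \emph{home} of a variable is its part. As the home of a node, choose any clause part that meets it. An edge of $\Gamma$ is \emph{long} if the homes of its ends are at distance greater than $3$.

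\begin{lemma}\label{lem:local}
Let $e=(k+1)(L+1)3^d$ and $\lambda=\max\{(e+d^2\delta)(b+1),\ b+de(3b+1)\}$. For every choice of homes:
\begin{enumerate}
\item[(a)] each clause part is the home of at most $\lambda$ nodes incident with long edges;
\item[(b)] for each variable part $P$, at most $\lambda$ nodes have a long edge to a variable of $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Say that a node \emph{escapes} from a clause part $P$ if it meets both $P$ and a part $P'$ at distance greater than $2$ from $P$. We first show that at most $e$ nodes escape from $P$. Let $u$ be such a node on level $i$. Its values on the variables of $K_i$ outside the red neighbors of $P$ are determined by $P$. A red neighbor $V$ of $P$ is not a red neighbor of $P'$, so $u$ has a single value on $V\cap K_i$. Thus $u$ is determined by $i$, by $\nu(u)$, and by at most $d$ values.

(a) Let $P$ be a clause part. Call a variable \emph{remote} if its part is at distance greater than $3$ from $P$. A remote variable is constant on each clause part within distance $2$ of $P$. Call a node \emph{exposed} if it meets $P$ and is mixed for some remote variable. An exposed node that does not escape from $P$ meets a part $P'$ at distance $2$ such that some remote variable has different values on $P$ and $P'$. All nodes meeting both $P$ and $P'$ are mixed for this one variable, so there are at most $\delta$ of them. Hence at most $e+d^2\delta$ nodes are exposed.

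Now let $xu$ be a long edge, where $u$ has home $P$ and is not exposed. By F3, the parent $v=p(u)$ is exposed. The variable $x$ is constant on $u$ and on $P$, and these sets intersect. Since $x$ touches $u$, its value on $P$ differs from $a(v,x)$. So $x$ touches every child of $v$ that meets $P$, and by F4 there are at most $b$ such children. This gives the bound $(e+d^2\delta)(b+1)$.

(b) Let $N$ be the union of the red neighbors of $P$. The variables of $P$ agree on every clause outside $N$. Let $xu$ be a long edge with $x\in P$, and let $v=p(u)$. Both $u$ and $v$ meet the home of $u$. So if one of them meets $N$, it is among the at most $de$ nodes that escape from a red neighbor of $P$. There are three cases.
\begin{itemize}
\item If $u$ meets $N$, there are at most $de$ choices for $u$.
\item If $v$ avoids $N$, then $a(v,\cdot)$ is constant on $P$ by F2. So every variable of $P$ touches $u$, and there are at most $b$ choices for $u$.
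\item Otherwise there are at most $de$ choices for $v$. Whether $x\in P$ touches a given child of $v$ that avoids $N$ depends only on the value $a(v,x)$. So there are at most $3b$ choices for $u$, given $v$.\qedhere
\end{itemize}
\end{proof}

\head{Elimination Orders}
Our algorithm processes the non-root nodes from the leaves upwards. Its cost depends on the ways in which a small tree of $\Gamma$ can end in unprocessed nodes. Put $h=3k$.

\begin{definition}
Let $W$ be a set of non-root nodes and let $v\in W$. A \emph{fan at $v$ over $W$} is a subtree $T$ of $\Gamma$, rooted at $v$, in which no vertex of $W\setminus\{v\}$ has a child. Its \emph{footprint} is $V(T)\cap(W\setminus\{v\})$. Let $\FF_\ell(v,W)$ be the set of footprints of such fans with at most $\ell$ edges. For an integer $\rho\ge2$, the node $v$ is \emph{$\rho$-cheap in $W$} if
\[
|\FF_\ell(v,W)|\le\rho^{2\ell-1}\qquad\text{for all }\ell\in[h].
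\]
A \emph{$\rho$-order} is an ordering $v_1,\dots,v_m$ of the non-root nodes, with children before their parents in the forest, such that each $v_t$ is $\rho$-cheap in $W_{t-1}$. Here $W_t=\{v_{t+1},\dots,v_m\}$.
\end{definition}

\begin{lemma}\label{lem:test}
In time $\rho^{\Oh(k)}n^{\Oh(1)}$ one can test whether $v$ is $\rho$-cheap in $W$ and, if so, list $\FF_h(v,W)$.
\end{lemma}
\begin{proof}
To test whether a set $D\subseteq W\setminus\{v\}$ with $|D|\le\ell$ lies in $\FF_\ell(v,W)$, delete $W\setminus(D\cup\{v\})$ from $\Gamma$. Give weight $h+1$ to the edges incident with $D$ and weight $1$ to all others. As $D$ is independent, a tree containing $D\cup\{v\}$ has weight at most $\ell+h|D|$ exactly when it has at most $\ell$ edges and all vertices of $D$ are leaves. A minimum Steiner tree can be found in time $3^{|D|}n^{\Oh(1)}$~\cite{dw}. The family $\FF_\ell(v,W)$ is closed under subsets, so we can list it by adding one node at a time. We stop if it exceeds the permitted size.
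\end{proof}

\begin{lemma}\label{lem:order}
If $F$ has signed twin-width at most $d$, then a $\rho$-order with $\rho=(2^dkL)^{\Oh(1)}$ can be computed in time $\rho^{\Oh(k)}n^{\Oh(1)}$, without knowledge of $d$ or of a $d$-sequence.
\end{lemma}
\begin{proof}
Suppose that $v_1,\dots,v_t$ have been eliminated, and let $W\ne\emptyset$ be the set of the remaining non-root nodes. Call a node of $W$ \emph{available} if it has no child in $W$. The algorithm eliminates any available node that is $\rho$-cheap in $W$. It starts with $\rho=2$, and if it gets stuck it doubles $\rho$ and restarts. Let
\[
\sigma=\lambda+4d^3(1+\lambda+2\lambda L),\qquad \rho_0=2(h+1)(h+\sigma).
\]
By Lemmas~\ref{lem:c} and~\ref{lem:forest}, $\rho_0=(2^dkL)^{\Oh(1)}$. By Lemma~\ref{lem:test}, it suffices to show that the algorithm never gets stuck when $\rho\ge\rho_0$.

\head{Choosing the Node}
If at most $\lambda$ nodes are available, then $|W|\le\lambda L\le\rho$. Every available node $v$ is then cheap, since $|\FF_\ell(v,W)|\le|W|^\ell$.

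Otherwise, mark one clause in each available node. These nodes are pairwise disjoint, so the marked clauses are distinct. Take the first trigraph of a $d$-sequence in which some part contains more than $\lambda$ marked clauses. In this trigraph every part contains at most $2\lambda$ of them. As the home of a node in $W$, choose the part that contains the marked clause of one of its available descendants. Choose the other homes arbitrarily. Then each part is the home of at most $2\lambda L$ nodes of $W$. Some part is the home of more than $\lambda$ available nodes, so by Lemma~\ref{lem:local}(a) there is an available node $v$ with no long edge. We show that $v$ is cheap.

Call a node \emph{special} if it lies in $W$ or has a long edge. For a part $P$, let $N(P)$ consist of the parts within distance $3$ of $P$ and of the special nodes adjacent to a variable of $P$. There are at most $4d^3$ such parts, and each is the home of at most $\lambda+2\lambda L$ special nodes. Together with Lemma~\ref{lem:local}(b), this gives $|N(P)|\le\sigma$.

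\head{Guessing a Footprint}
We bound the number of footprints with a random process. It keeps a list of parts and nodes, which initially contains only the home of $v$. In each round it picks an entry of the list and acts as follows, with all choices uniform.
\begin{itemize}
\item If the entry is a part $P$, it appends an element of $N(P)$.
\item If the entry is an eliminated node $v_s$, it picks $j\in[h]$ and appends all nodes of a member of $\FF_j(v_s,W_{s-1})$.
\item If the entry is a node of $W$, it appends nothing.
\end{itemize}
After each round it stops with probability $1/2$, and then it outputs the set of listed nodes of $W$.

Let $T$ be a fan at $v$ over $W$ with $\ell'\in[h]$ edges. We describe a run that outputs its footprint. The run explores $T$ from the root, and enters vertices into the list either \emph{by home} or \emph{by name}. In this description, children are taken in $T$. The root is entered by home.

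For each child of a vertex entered by its home $P$, we spend one round on $P$. It enters the child by name if it is a special node, and by home otherwise. A node entered by home has no long edge, so the required entry does lie in $N(P)$. This round accounts for one edge of $T$.

A node entered by name that has children is not in $W$, so it is an eliminated node $v_s$. Take the subtree of $T$ rooted at $v_s$, and cut off everything below the vertices of $W_{s-1}\setminus\{v_s\}$. The result is a fan at $v_s$ over $W_{s-1}$ with some number $j\ge1$ of edges. We spend one round on $v_s$ to enter its footprint by name. This round accounts for these $j$ edges.

When all entered vertices have been processed, every edge of $T$ has been accounted for exactly once, and we stop. Every vertex of $W$ in $T-v$ has been entered by name, since it is special and lies in each of the sets $W_{s-1}$ used above. So the output is the footprint of $T$.

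During this run the list has at most $h+1$ entries. Including the decision whether to stop, a round on a part has probability at least $1/(2(h+1)\sigma)\ge\rho^{-1}$. Since $v_s$ was cheap when it was eliminated, a round on $v_s$ that accounts for $j$ edges has probability at least $1/(2(h+1)h\rho^{2j-1})\ge\rho^{-2j}$. The first round is on a part. Hence the run has probability at least $\rho^{-(2\ell'-1)}$.

If $v$ is isolated in $\Gamma$, it is trivially cheap. Otherwise every member of $\FF_\ell(v,W)$, including $\emptyset$, is the footprint of a fan with between $1$ and $\ell$ edges. Each member is therefore output with probability at least $\rho^{-(2\ell-1)}$, and so $|\FF_\ell(v,W)|\le\rho^{2\ell-1}$.
\end{proof}

\section{Fixed-Parameter Algorithm for BWMC without a Sequence}

We now show how to count along a $\rho$-order. This step makes no assumption on twin-width.

\begin{proposition}\label{prop:count}
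Given the forest and a $\rho$-order, the sum~\eqref{eq:goal} can be computed in time $(ckL\rho)^{\Oh(k)}n^{\Oh(1)}$.
\end{proposition}
\begin{proof}
A \emph{vector} assigns a value in $\{0,1,k+1\}$ to every node. The vector of a variable $x$ is $a_x=a(\cdot,x)$. A $k$-tuple $\bz$ of vectors \emph{violates} a node $u$ if $\sum_i z_i(u)=\nu(u)$. A non-root node is \emph{critical} for $\bz$ if it is violated and its parent is not. By~\eqref{eq:fals} and F1, distinct variables $x_1,\dots,x_k$ form a model if and only if $(a_{x_1},\dots,a_{x_k})$ violates no node. Equivalently, this tuple violates no root and has no critical node.

\head{Flattened Vectors}
For a vector $y$ and $0\le t\le m$, let $y^t(u)=y(\hat u)$, where $\hat u$ is the nearest ancestor of $u$ outside $\{v_1,\dots,v_t\}$. Note that $(y^s)^t=y^{\max(s,t)}$. Let
\[
Y_t=\{a_x^s : x\in X,\ t\le s\le m\}.
\]
These sets have polynomial size. Every $y\in Y_t$ satisfies $y(v_s)=y(p(v_s))$ for all $s\le t$.

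The \emph{pivot} of $y\in Y_0$ is the first node $v_s$ with $y(v_s)\ne y(p(v_s))$. If there is none, $y$ is \emph{final}. Suppose that $y=a_x^t$ has pivot $v_s$. Then $s>t$ and $y=a_x^{s-1}$, and $x$ touches $v_s$ by F3. We call $y^s=a_x^s$ the \emph{successor} of $y$. It differs from $y$ only on descendants of the pivot. Each $Y_t$ is closed under successors. By F4, taking successors leads to a final vector after at most $b$ steps.

\begin{claim}\label{cl:pivot}
Let $\beta=c(2\delta+1)(k+1+\rho^3)$. At most $\beta$ vectors of $Y_0$ are final, and at most $\beta$ have any given pivot.
\end{claim}
\begin{proof}
Let $U$ consist of the roots, of $v_s$, and of the nodes $u$ with $\{u\}\in\FF_2(v_s,W_{s-1})$. Then $|U|\le k+1+\rho^3$. A vector with pivot $v_s$ equals $a_x^{s-1}$ for some $x$ that touches $v_s$. All nodes of $W_{s-1}$ touched by $x$ lie in $U$. By F3, the vector is thus determined by the restriction of $a_x$ to $U$. By F2, this restriction is determined by the values of $x$ on a fixed set of at most $(2\delta+1)|U|$ clauses, which leaves at most $\beta$ possibilities. For final vectors, let $U$ be the set of roots.
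\end{proof}

\head{The Full Tables}
Let $\by\in Y_t^k$ and $I\subseteq[k]$. A \emph{lift} of $\by$ on $I$ is a tuple $\bx=(x_i)_{i\in I}$ of variables with $a_{x_i}^t=y_i$ for all $i\in I$. Let $\by[\bx]$ arise from $\by$ by replacing $y_i$ with $a_{x_i}$ for all $i\in I$. Put $\varphi_t(\bx,\by)=\prod_{i\in I}\omega(x_i)$ if the $x_i$ are distinct and none of $v_1,\dots,v_t$ is critical for $\by[\bx]$. Otherwise put $\varphi_t(\bx,\by)=0$. Define
\[
Z_t^I(\by)=\sum_{\bx\text{ a lift of }\by\text{ on }I}\varphi_t(\bx,\by).
\]
Note that $Z_t^\emptyset=1$. The sum~\eqref{eq:goal} equals $\frac1{k!}\sum_\by Z_m^{[k]}(\by)$, where $\by$ ranges over the at most $\beta^k$ tuples in $Y_m^k$ that violate no root.

Any value $Z_0^I(\by)$ can be computed in polynomial time. It is a product with one factor for each vector $y$ that occurs among $(y_i)_{i\in I}$. If $y$ occurs $j$ times, its factor is $j!$ times the $j$-th elementary symmetric polynomial in the weights $\omega(x)$ with $a_x=y$. For $t\ge1$ we have
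\begin{equation}\label{eq:rec}
Z_t^I(\by)=\sum_{\bz}Z_{t-1}^I(\bz),
\end{equation}
where $\bz\in Y_{t-1}^k$ ranges over the tuples such that $z_i^t=y_i$ for $i\in I$, $z_i=y_i$ for $i\notin I$, and $v_t$ is not critical for $\bz$. To see this, group the lifts by $z_i=a_{x_i}^{t-1}$, and note that $z_i$ and $a_{x_i}$ agree on $v_t$ and $p(v_t)$. The sum has at most $3^k$ terms, since $z_i$ is determined by $z_i^t$ and $z_i(v_t)$.

\head{Compressing the Tables}
We apply two invertible transformations. The first will cancel the lifts that are disconnected. For a function $g$ on the subsets of a nonempty set $I$ with $g(\emptyset)=1$, its \emph{cumulant} and the standard inversion formula are
\begin{equation}\label{eq:cum}
\kappa_g(I)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{J\in\pi}g(J),
\qquad
g(I)=\sum_\pi\prod_{J\in\pi}\kappa_g(J),
\end{equation}
where $\pi$ ranges over the partitions of $I$. Equivalently, $\kappa_g(I)$ is the coefficient of $\prod_{i\in I}\xi_i$ in the formal series $\ln\sum_Jg(J)\prod_{i\in J}\xi_i$. The logarithm of a product is a sum. Hence $\kappa_g(I)=0$ whenever $I$ has a partition into nonempty sets $I_1,I_2$ with $g(J)=g(J\cap I_1)g(J\cap I_2)$ for all $J\subseteq I$.

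For $I\ne\emptyset$, let $H_t^I(\by)$ be the cumulant of $J\mapsto Z_t^J(\by)$ at $I$. Multiplying out gives
\begin{equation}\label{eq:H}
H_t^I(\by)=\sum_{\bx\text{ a lift of }\by\text{ on }I}\kappa(\bx,\by),
\end{equation}
where $\kappa(\bx,\by)$ is the cumulant of $J\mapsto\varphi_t(\bx|_J,\by)$ at $I$.

The second transformation deals with the coordinates outside $I$. For a function $g$ on $Y_t^k$, let $\partial_ig(\by)=g(\by)$ if $y_i$ is final. Otherwise let $\partial_ig(\by)=g(\by)-g(\by')$, where $\by'$ arises by replacing $y_i$ with its successor. These operators commute, and we define
\[
D_t^I=\Bigl(\prod_{i\notin I}\partial_i\Bigr)H_t^I .
\]
By telescoping, $H_t^I(\by)$ is the sum of $D_t^I(\bz)$ over the at most $(b+1)^k$ tuples $\bz$ obtained from $\by$ by taking zero or more successors in each coordinate outside $I$.

Call $\by\in Y_0^k$ \emph{admissible} if the set of pivots of its entries is empty or has the form $\{v_s\}\cup D$ with $D\in\FF_h(v_s,W_{s-1})$. By Lemma~\ref{lem:test} and Claim~\ref{cl:pivot}, there are at most $(1+m\rho^{2h})((k+1)\beta)^k$ admissible tuples, and they can be listed within the claimed time.

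\begin{claim}\label{cl:sparse}
If $D_t^I(\by)\ne0$, then $\by$ is admissible.
\end{claim}
\begin{proof}
The set of lifts on $I$ does not depend on the coordinates outside $I$. So by~\eqref{eq:H} there is a lift $\bx$ such that
\begin{equation}\label{eq:nonzero}
\Bigl(\prod_{i\notin I}\partial_i\Bigr)\kappa(\bx,\cdot)\quad\text{is nonzero at }\by .
\end{equation}
Let $E=\{v_1,\dots,v_t\}$, and let $\bz\in Y_t^k$ be any tuple that agrees with $\by$ on $I$. By F3, a node of $E$ can be critical for $\bz[\bx|_J]$ only if some $x_j$ with $j\in J$ touches it.

First, the variables of $\bx$ lie in one component of the subgraph of $\Gamma$ induced by them and $E$. Suppose not. Then $I$ has a partition into nonempty sets $I_1,I_2$ such that $\bx|_{I_1}$ and $\bx|_{I_2}$ share no variable and touch no common node of $E$. Let $u\in E$ be touched by $\bx|_{I_1}$, and let $j\in I_2$. By F3, $x_j$ touches no ancestor of $u$ in $E$. So $a_{x_j}$ agrees with $z_j=a_{x_j}^t$ on $u$ and on $p(u)$. Thus $u$ is critical for $\bz[\bx|_J]$ if and only if it is critical for $\bz[\bx|_{J\cap I_1}]$. The same holds with $I_1$ and $I_2$ exchanged. Therefore
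\[
\varphi_t(\bx|_J,\bz)=\varphi_t(\bx|_{J\cap I_1},\bz)\,\varphi_t(\bx|_{J\cap I_2},\bz)\qquad\text{for all }J\subseteq I.
\]
So $\kappa(\bx,\bz)=0$ for all such $\bz$, contradicting~\eqref{eq:nonzero}.

Second, the pivot $u$ of each non-final $y_i$ is touched by a variable of $\bx$. For $i\in I$ it is touched by $x_i$. Let $i\notin I$, and suppose that $u$ is not touched. The value $\kappa(\bx,\bz)$ depends on $z_i$ only through its values on touched nodes and their parents. By F3, none of these is a descendant of $u$. So replacing $y_i$ with its successor does not change $\kappa(\bx,\cdot)$, whatever the other coordinates outside $I$ are. This again contradicts~\eqref{eq:nonzero}.

Now take a minimal tree that connects the variables of $\bx$ through $E$. Each of its nodes has degree at least two, so it has at most $2k-2$ edges. The at most $k$ pivots lie in $W_t$, and we attach them to the tree as leaves. If there is a pivot, let $v_s$ be the first one. The resulting tree is a fan at $v_s$ over $W_{s-1}$ with at most $h$ edges, and its footprint consists of the other pivots.
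\end{proof}

\head{Running Time}
The \emph{record} at time $t$ stores $D_t^I(\by)$ for all nonempty $I$ and all admissible $\by\in Y_t^k$. By Claim~\ref{cl:sparse}, all other values of $D_t^I$ are zero. By telescoping and~\eqref{eq:cum}, any value $Z_t^I(\by)$, admissible or not, is therefore obtained from $(k(b+1))^{\Oh(k)}$ look-ups in the record. Conversely, an entry of the record at time $t$ is obtained in $(2k)^{\Oh(k)}$ operations from values of $Z_t$. These are computed directly for $t=0$, and by~\eqref{eq:rec} from the previous record for $t\ge1$. Since $m\le nL$ and $b,\beta\le(2ckL\rho)^{\Oh(1)}$, the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalize the instance, and apply Lemma~\ref{lem:forest}, Lemma~\ref{lem:order} and Proposition~\ref{prop:count}. By Lemma~\ref{lem:c}, this takes time $(2^dkL)^{\Oh(k)}n^{\Oh(1)}$. If $L\le k^2$, then $L^k\le k^{2k}$. Otherwise $L^k\le2^{\sqrt L\log L}=\Oh(n)$.
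\end{proof}

\section{Fixed-Parameter Algorithm for Monadically Dependent Classes}

A \emph{transduction} takes a fixed number of copies of a structure, colors them arbitrarily with a fixed number of colors, defines a graph by a fixed first-order formula, and passes to an induced subgraph. A class of structures is \emph{monadically dependent} if no transduction produces all graphs from it. For formulas, this refers to the incidence graphs with separate relations for positive and negative edges. Transductions compose, so they preserve monadic dependence.

A \emph{$({\le}r)$-subdivision} of a graph subdivides each edge at most $r$ times. Given an ordering of a graph, $z$ is \emph{weakly $h$-reachable} from $y$ if $z$ is the latest vertex on some $y$--$z$ path with at most $h$ edges. We use the following known results.
\begin{description}
\item[T1] In a monadically dependent graph class, the vertices of a graph have $\Oh_\varepsilon(|K|^{1+\varepsilon})$ distinct neighborhoods in any nonempty vertex set $K$, for every $\varepsilon>0$~\cite[Theorem~2]{nc}.
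\item[T2] A monadically dependent graph class that excludes some biclique as a subgraph is nowhere dense: for each $r$, there is a clique none of whose $({\le}r)$-subdivisions occurs as a subgraph~\cite{dv18,rms}.
\item[T3] For $0<\varepsilon<1$ and any $q$, every sufficiently large graph with $N$ vertices and at least $N^{1+\varepsilon}$ edges contains a $({\le}10/\varepsilon)$-subdivision of the $q$-clique~\cite{jiang}.
\item[T4] Let $\nabla\ge2$ bound $|E(H)|/|V(H)|$ for all graphs $H$ that have a $({\le}2h)$-subdivision in a given graph. In polynomial time one can order the given graph so that at most $\nabla^{\Oh_h(1)}$ vertices are weakly $h$-reachable from any vertex. This combines the admissibility bound of~\cite{gkrss} with the approximation algorithm of~\cite{dv13}.
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:md}]
We may assume that the class is closed under deleting variables and clauses, so that it contains the normalized instances. Fix $k$; the terms $n^{o(1)}$ below depend on $k$ and on the class. Apply T1 to the graph that joins each clause to its literals, and to the analogous graph with a positive and a negative copy of each clause. This gives $c=n^{o(1)}$, and hence $b=n^{o(1)}$. By Proposition~\ref{prop:count}, it suffices to find an $n^{o(1)}$-order in polynomial time.

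\begin{claim}
T4 applies to $\Gamma$ with $\nabla=n^{o(1)}$.
\end{claim}
\begin{proof}
Otherwise there are $0<\varepsilon<1$ and arbitrarily large instances in which $\Gamma$ contains a $({\le}2h)$-subdivision of a graph $H$ with $|E(H)|\ge n^\varepsilon|V(H)|$. Each edge of $H$ corresponds to a path with at most $g=2h+2$ vertices. Choose a set of at most $g$ levels that contains all nodes of at least $L^{-g}|E(H)|$ of these paths. Keep all variables, and keep each node on these levels independently with probability $\tau=n^{-\varepsilon/(2g)}$.

The expected number of surviving paths is at least $L^{-g}n^{-\varepsilon/2}|E(H)|$. For a suitable constant $s$ and large $n$, the probability that some variable keeps $s$ neighbors is at most $n(b\tau)^s\le n^{-\varepsilon}$. So in some outcome no variable keeps $s$ neighbors, and at least $n^{-2\varepsilon/3}|E(H)|$ paths survive. As $n^\varepsilon\le|V(H)|\le n^2$, this number is at least $|V(H)|^{1+\varepsilon/6}$, and $|V(H)|$ tends to infinity.

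By T3, there is a constant $r$ such that for every $q$ and all large enough such instances, the kept graph contains a $({\le}r)$-subdivision of the $q$-clique. Let $\Gamma_q$ be the subgraph of $\Gamma$ induced by its vertices. We take $n$ so large that $\Gamma_q$ has at most $kL$ vertices. No $\Gamma_q$ contains a biclique with $s$ vertices on each side. To contradict T2, it remains to produce all $\Gamma_q$ by a single transduction.

Color the clauses by $\nu$, and mark the variables of $\Gamma_q$. For each chosen level $i$, mark $K_i$, $K_{i-1}$, and one clause of each node of $\Gamma_q$ on level $i$. Also mark, for each parent $v$ of such a node, one clause $C_v\in v$ that agrees with $a(v,\cdot)$ on the variables of $\Gamma_q$; it exists by F1. This uses a number of colors independent of $q$. Lying in the same node on level $i$ or $i-1$ is now a first-order property of two clauses. A variable $x$ of $\Gamma_q$ touches a node $u$ of $\Gamma_q$ exactly when $A(C,x)\ne A(C_{p(u)},x)$ for some $C\in u$, which is first-order as well. Using one copy for each chosen level, we obtain $\Gamma_q$.
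\end{proof}

Order $\Gamma$ by T4, so that at most $\gamma=n^{o(1)}$ vertices are weakly $h$-reachable from any vertex. Scan the nodes in this order. On reaching a node $v$ that is not yet eliminated, eliminate all its remaining descendants from the bottom up; call this the \emph{round} of $v$.

Let $u$ be eliminated in the round of $v$, and let $u'\neq v$ lie in the footprint of a fan at $u$ with at most $h$ edges, over the nodes remaining at that moment. Then $u'$ comes after $v$ in the order of T4. On the path of the fan from $u$ to $u'$, replace each node other than $u'$ by the ancestor in whose round it is eliminated. By F3, this yields a walk from $v$ to $u'$ with at most $h$ edges. Its vertices that come after $v$ are $u'$ and some variables. Each of them is weakly $h$-reachable from $v$ or from a neighbor of the preceding such variable. By F4, there are at most $h(b\gamma)^h$ choices for $u'$. The elimination order is thus a $\rho$-order for $\rho=2+h(b\gamma)^h=n^{o(1)}$.
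\end{proof}

\section{Faster Algorithm for BWMC with a Sequence}

We refine the dynamic programs of~\cite{tww3,source}. As in~\cite{bmr}, we record how many chosen elements lie in each part. The saving comes from indexing a record by its at most $k$ occupied parts, together with one bit for each of their red neighbors.

\begin{proof}[Proof of Theorem~\ref{thm:seq}]
After increasing $d$ by two and normalizing, we have a bipartite $d$-sequence $G_n,\dots,G_2$. A \emph{load} of $G_i$ assigns to each variable part $P$ an integer $0\le\mu(P)\le|P|$, with total at most $k$. A set $S$ has load $\mu$ if $|S\cap P|=\mu(P)$ for all $P$. A black edge at $P$ is \emph{active} if it is positive and $\mu(P)>0$, or negative and $\mu(P)<|P|$. The set $S$ \emph{red-satisfies} a clause part $B$ if every clause of $B$ has a true literal whose variable lies in a red neighbor of $B$. For a set $Q$ of clause parts, let $R_i(\mu,Q)$ be the sum of $\prod_{x\in S}\omega(x)$ over the sets $S$ of load $\mu$ that red-satisfy all members of $Q$.

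The sum~\eqref{eq:goal} can be read off in $G_2$ with $\mu(X)=k$. It is $R_2(\mu,\emptyset)$ if the two parts are joined by an active black edge, and $R_2(\mu,\{F\})$ otherwise.

Link two variable parts if they have a common red neighbor. Let $\mu_1,\dots,\mu_r$ be the restrictions of $\mu$ to the components of its support under this relation. Let $Q_j$ consist of the members of $Q$ with a red neighbor in the support of $\mu_j$, and let $Q_0$ be the rest. These sets partition $Q$, and
\begin{equation}\label{eq:factor}
R_i(\mu,Q)=\prod_{B\in Q_0}R_i(0,\{B\})\cdot\prod_{j=1}^rR_i(\mu_j,Q_j).
\end{equation}
So we store values only for \emph{profiles}. These are the pairs $(0,\{B\})$, and the pairs $(\mu,Q)$ in which $\mu$ has nonempty connected support and $Q$ consists of red neighbors of that support. In $G_n$, profiles of the first kind have value $0$, and the profile with support $\{x\}$ has value $\omega(x)$.

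For $i<n$ we have
\begin{equation}\label{eq:step}
R_i(\mu,Q)=\sum_{\mu'}R_{i+1}(\mu',Q_{\mu'}).
\end{equation}
Here $\mu'$ ranges over the at most $k+1$ loads of $G_{i+1}$ that induce $\mu$. The set $Q_{\mu'}$ consists of the clause parts of $G_{i+1}$ that lie inside a member of $Q$ and have no $\mu'$-active black edge that turns red in $G_i$. Indeed, red edges stay red, and a pair that turns red supplies a true literal either to all clauses of its clause part or to none. It does so exactly when it was an active black edge.

If all parts of a profile of $G_i$ are at distance greater than $2$ from the new part, then it is also a profile of $G_{i+1}$, with the same value. In any other profile, the support is empty or contains one of the $\Oh(d^3)$ parts within distance $3$ of the new part. The link graph has maximum degree at most $d^2$, so there are $(d+1)^{\Oh(k)}$ such supports. Each nonempty one carries at most $2^k$ loads and $2^{kd}$ sets $Q$. We enumerate these $2^{\Oh(kd)}$ profiles and evaluate them by~\eqref{eq:step} and~\eqref{eq:factor}, keeping the values in a balanced search tree. Including the update of the trigraph, each contraction takes time $2^{\Oh(kd)}\log n+\Oh(n)$.
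\end{proof}

\section{Tightness}

The term $kd$ in Theorems~\ref{thm:main} and~\ref{thm:seq} cannot be improved, even at the price of an arbitrary factor $f(k)$. We use the standard grouping of partial assignments (see, e.g.,~\cite{pw}), arranged so that each group meets few clauses.

\begin{proposition}\label{prop:eth}
Under ETH there is $\varepsilon>0$ such that, for every sufficiently large constant $k$, \BSAT{} with bound $k$ cannot be solved in time $\Oh(2^{\varepsilon kd}n^{\varepsilon k})$. This holds even for formulas without negative literals that are given with a bipartite $d$-sequence.
\end{proposition}
\begin{proof}
By ETH and sparsification~\cite{ipz}, there is $\gamma>0$ such that 3-SAT with $M$ clauses cannot be solved in time $\Oh(2^{\gamma M})$. Split the clauses of such an instance into $k$ groups of size at most $q=\lceil M/k\rceil$. Let $X_i$ contain one new variable for each of the at most $8^q$ satisfying assignments to the variables of group $i$. We may assume that $X_i\ne\emptyset$.

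The formula $F$ contains the clauses $X_1,\dots,X_k$. For each original variable $z$ that occurs in at least two groups, order these groups cyclically. Whenever $j$ follows $i$ in this order, add the clause
\[
\{\alpha\in X_i:\alpha(z)=0\}\ \cup\ \{\alpha\in X_j:\alpha(z)=1\}.
\]
A model with at most $k$ true variables selects exactly one assignment from each $X_i$. The added clauses form cycles of implications, so they hold exactly when the selected assignments agree. Thus $F$ has such a model if and only if the original instance is satisfiable.

Each $X_i$ meets at most $6q+1$ clauses, and each clause meets at most two sets $X_i$. Contract each $X_i$ by adding its variables one at a time to a growing part. Then contract all clauses, and finally the $k$ variable parts. For $k\geq2$ and large $M$, this sequence has width at most $d=6q+1$. Since $n\le k(8^q+6q+1)$, we have $2^{\varepsilon kd}n^{\varepsilon k}=\Oh_k(2^{9\varepsilon M})$. The construction takes time $2^{\Oh(M/k)}$. For $\varepsilon=\gamma/9$ and large $k$, this contradicts the choice of $\gamma$.
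\end{proof}

\section{Concluding Remarks}

Bounded signed twin-width can be exploited for weighted model counting without finding a contraction sequence, and with the optimal dependence on the width. The results carry over to counting dominating sets of size $k$ in graphs of twin-width $d$. Indeed, the closed neighborhoods form a formula of signed twin-width at most $d+2$, as one sees by performing each contraction first on the variables and then on the clauses.

Two questions remain. We do not know whether the factor $k^{\Oh(k)}$ in Theorem~\ref{thm:main} can be removed; the logarithmic depth of the forest is one obstacle. We have also not optimized the polynomial factors in Theorems~\ref{thm:main} and~\ref{thm:md}, and it would be interesting to match the nearly cubic time that~\cite{dmt} achieves for decision problems.

\end{document}
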